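\documentclass[pra,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title{Extended states in generalized $N$-mer chains with overlapping blocks:\\ the maximal range of the interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Generalized random $N$-mer chains have exact extended states when each frozen atom acts on a single cell of $l$ sites. We remove this restriction and determine, up to a constant factor, how far the interaction may reach. If a repulsive interaction covers $R\ge3$ cells and has $\mathcal N\ge1$ extended energies, then $\mathcal N+R<8l$. For $R\ge24l$ the localization length is finite at every energy, whatever the shape and strength of the interaction. Conversely, we construct superlattices with at least $l-R$ extended energies. In the bare lattice we construct extended states for $R=(l-1)/2$, and at any prescribed finite set of energies in the band for $R$ proportional to $l$. The largest range compatible with extended states is therefore of order $l^2$ sites.
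\end{abstract}
\maketitle

\section{Introduction}
A particle on a disordered chain is, as a rule, exponentially localized at every energy \cite{Anderson,Furstenberg}. Correlations can break this rule at isolated energies, as in the random dimer model \cite{DWP}. More generally, a random sequence of blocks is transparent where their transfer matrices commute and are elliptic \cite{JSS}. Such energies are finite in number \cite{DSS}, and they can be moved by changing the blocks \cite{Giri}.

Major proposed to realize such chains with two atomic species in commensurate optical lattices and to use them as energy filters \cite{Major}. In his generalized $N$-mer model a frozen atom reshapes a cell of $l$ sites, and the extended states follow from the commutator of the empty and the occupied cell. The method requires the interaction to stop at the edges of the cell. For an interaction reaching further, his numerics still showed peaks of the localization length, but he left open whether they are infinite.

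Overlapping impurities have been studied from other directions. Larcher \emph{et al.} examined random dipoles numerically \cite{Larcher}. Chulaevsky showed that infinite tails smooth the density of states \cite{Chulaevsky}. The closest rigorous work is that of Avila, Damanik and Zhang \cite{ADZ}. For nonconstant potentials depending on finitely many neighbouring random symbols, they proved that the Lyapunov exponent has finitely many zeros, and generically none. These statements do not bound the number of zeros, nor do they decide whether a given interaction has any. To our knowledge, it was not known how much overlap extended states can tolerate.

We answer this question up to a constant factor. Exact extended states can exist when of order $l$ frozen atoms act on every site. Beyond a constant multiple of $l$ they are impossible, even with fine tuning. The constructions also give as many as $l$ block types that commute simultaneously, whereas the examples of Ref.~\cite{Major} use two.

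Section~\ref{sec:model} defines the model. Section~\ref{sec:method} replaces the commutator of two blocks by a condition valid for overlapping blocks and derives the bound from it. Section~\ref{sec:real} gives three constructions which show that the bound has the right order.

\section{Model}\label{sec:model}
The mobile particle obeys
\begin{equation}
-t_n\psi_{n+1}-t_{n-1}\psi_{n-1}+x_n\psi_n=0,\qquad
x_n=\epsilon_n+\sum_j\omega_j\,u(n-jl)-E .
\end{equation}
The tunnelings $t_n>0$ and energies $\epsilon_n$ have period $l$ and describe a static superlattice. The \emph{bare lattice} has $t_n=1$ and $\epsilon_n=0$. The occupations $\omega_j\in\{0,1\}$ are independent and identically distributed, and both values have positive probability.

The interaction $u$ is real, nonzero at each of the sites $0,\dots,L-1$, and zero elsewhere. Its range in cells is $R=\lceil L/l\rceil$. We call it repulsive if it is positive on these sites. Separable blocks correspond to $R=1$.

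The vector $(\psi_n,t_{n-1}\psi_{n-1})^T$, attached to the bond $(n-1,n)$, is carried to the next bond by
\begin{equation}
A_n(x_n)=\begin{pmatrix}x_n/t_n&-1/t_n\\ t_n&0\end{pmatrix}\in SL(2,\mathbb R).
\end{equation}
The inverse localization length is the almost sure limit $\gamma(E)=\lim_{n\to\infty} n^{-1}\log\|A_n\cdots A_1\|$. We call $E$ \emph{resonant} if $\gamma(E)=0$. We call it \emph{extended} if the products $A_n\cdots A_{n'}$ are bounded uniformly in $n\ge n'$ and in $\omega$, so that all solutions are bounded like plane waves. Extended energies are resonant. Their numbers are denoted by $\mathcal N_{\rm res}$ and $\mathcal N_{\rm ext}$.

A change of one on-site energy acts as a shear:
\begin{equation}\label{eq:shear}
A_n(x+c)=A_n(x)Q(c)=P(c/t_n^2)A_n(x),\qquad
P(c)=\begin{pmatrix}1&c\\0&1\end{pmatrix},\quad
Q(c)=\begin{pmatrix}1&0\\-c&1\end{pmatrix}.
\end{equation}
Two atoms that share only one site can therefore still be treated as separate blocks. The new situation is $L\ge l+2$, which holds in particular when $R\ge3$ and $l\ge1$.

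\section{Method of bounding extended states}\label{sec:method}
\noindent\textbf{Result 1.} \emph{Let $L\ge l+2$ and let $u$ have constant sign on its range. For every superlattice,}
\begin{equation}\label{eq:main}
\mathcal N_{\rm ext}\ge1\ \Longrightarrow\ \mathcal N_{\rm ext}+R<8l,
\qquad
\mathcal N_{\rm res}\ge1\ \Longrightarrow\ \mathcal N_{\rm res}+R<24l .
\end{equation}
\emph{If $u$ has arbitrary signs, the same holds with $16l$ and $48l$.}
\medskip

We will show that a resonance forces one polynomial, of degree $O(l)$, to vanish for all occupations of about $R$ atoms. Its leading term will make this impossible for large $R$.

\paragraph{Invariant measures.}
We use two facts due to Furstenberg \cite{Furstenberg,BL}.
\begin{itemize}
\item[(F1)] Suppose that a product of independent, identically distributed $SL(2,\mathbb R)$ matrices with integrable logarithmic norm has zero Lyapunov exponent. Then some probability measure on the projective line is invariant under every matrix in the support of their law.
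\item[(F2)] A probability measure on the projective line with noncompact stabilizer in $SL(2,\mathbb R)$ is carried by at most two points.
\end{itemize}
The next step is a finite-state form of the invariance principle \cite{Ledrappier}, which also underlies Ref.~\cite{ADZ}.

Let the state $\xi_n$ of the bond $(n,n+1)$ consist of $n\bmod l$ and the occupations of those atoms whose range contains both $n$ and $n+1$. These states form a finite irreducible Markov chain. Since $L\ge2$, the matrix $A_n$ is a function of the transition $\xi_{n-1}\to\xi_n$.

Fix one state. The transfer matrices of successive excursions from it are independent and identically distributed, with integrable logarithmic norm. If $\gamma(E)=0$, their exponent vanishes, so by (F1) they all preserve one measure. Carry this measure along a path to any other state $\xi$, and call the result $\mu(\xi)$. It does not depend on the path, because two paths can be closed by the same return path. Hence
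\begin{equation}\label{eq:inv}
A_n\,\mu(\xi_{n-1})=\mu(\xi_n)\qquad\text{for all }n\text{ and all }\omega .
\end{equation}
If $E$ is extended, the excursion matrices generate a bounded semigroup. Its closure is a compact group, which is conjugate to a subgroup of $SO(2)$. We can then choose every $\mu(\xi)$ to be an $SL(2,\mathbb R)$ image of the uniform measure. The stabilizer of such a measure is abelian.

\paragraph{Loops.}
Write $L=dl+r$ with $d\ge1$ and $2\le r\le l+1$. Atoms $0$ and $d$ overlap on the window $O=\{dl,\dots,L-1\}$ of $r$ sites. Fix all other occupations, and let $T_{\alpha\beta}$ be the transfer matrix through $O$ for $\omega_0=\alpha$, $\omega_d=\beta$.

The measure entering $O$ does not depend on $\beta$, because atom $d$ has not yet begun. The measure leaving $O$ does not depend on $\alpha$, because atom $0$ has ended. Put $a=u(L-1)\ne0$ and $b=u(0)/t_0^2\ne0$. By Eq.~\eqref{eq:shear},
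\begin{align}
T_{\alpha\beta}&=A_{L-1}\big(x_{L-1}+\beta u(r-1)\big)\;W_{\alpha\beta}\;A_{dl}\big(x_{dl}+\alpha u(dl)\big),\nonumber\\
W_{\alpha\beta}&=Q(\alpha a)\,M_{\alpha\beta}\,P(\beta b).
\end{align}
Here the $x_n$ are evaluated at $\alpha=\beta=0$, and $M_{\alpha\beta}$ is the transfer matrix through the $r-2$ interior sites of $O$.

The left outer factor depends only on $\beta$, and the right one only on $\alpha$. Thus $W_{\alpha\beta}\nu_\alpha=\nu'_\beta$ for suitable measures. Here $\nu_0$ and $\nu_0'$ are the measures \eqref{eq:inv} on the bonds $(dl,dl+1)$ and $(L-2,L-1)$ for $\alpha=\beta=0$. Going around the four configurations gives two loops,
\begin{align}
Y&=W_{00}W_{01}^{-1}W_{11}W_{10}^{-1}
=M_{00}P(-b)M_{01}^{-1}Q(a)M_{11}P(b)M_{10}^{-1}Q(-a),\label{eq:Y}\\
Z&=W_{00}^{-1}W_{10}W_{11}^{-1}W_{01}
=M_{00}^{-1}Q(a)M_{10}P(-b)M_{11}^{-1}Q(-a)M_{01}P(b),\label{eq:Z}
\end{align}
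which satisfy $Y\nu_0'=\nu_0'$ and $Z\nu_0=\nu_0$.

From now on, take a reference configuration in which the atoms $j\in J=\{2,\dots,d-1\}$ are arbitrary and all others are absent. The set $J$ may be empty, and $|J|\ge R-4$. Form $Y$ on the window $O$. Form $Z$ on the window $O+l$, using atoms $1$ and $d+1$. Bring them to the same bond by setting
\begin{equation}
X=GYG^{-1},\qquad G=A_{dl+l}\cdots A_{L-1},\qquad C=XZ-ZX .
\end{equation}
The product $G$ has $g=l+2-r\ge1$ factors.

Now $X$ and $Z$ preserve the same measure. If its stabilizer is compact, they commute. Otherwise, by (F2), either they share an eigenvector, which gives $\det C=0$, or one of them exchanges two directions and is traceless. We obtain
\begin{align}
E\text{ extended}&\ \Longrightarrow\ F_{\rm ext}:=C_{11}=0,\label{eq:Fext}\\
E\text{ resonant}&\ \Longrightarrow\ F_{\rm res}:=\tr Y\,\tr Z\,\det C=0,\label{eq:Fres}
\end{align}
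for every choice of $(\omega_j)_{j\in J}$. These conditions take the place of the commutator condition of Ref.~\cite{Major}.

\paragraph{Leading terms.}
Both $F_{\rm ext}$ and $F_{\rm res}$ are polynomials in the $x_n$ with $dl<n<L+l-1$. By the leading part of a polynomial we mean its homogeneous part of highest degree. A nonempty product of matrices $A_n$ has leading part $\Pi\,e_1e_1^T$, where $\Pi=\prod x_n/t_n$. Its inverse has leading part $\Pi\,e_2e_2^T$. Constant shifts of the $x_n$ do not change these parts.

Let $\Pi_Y$, $\Pi_Z$ and $\Pi_G$ be the monomials for the interior of $O$, the interior of $O+l$, and $G$. For $r\ge3$, Eqs.~\eqref{eq:Y} and \eqref{eq:Z} give the leading parts
\begin{equation}
Y\simeq ab^2\,\Pi_Y^4\begin{pmatrix}a&1\\0&0\end{pmatrix},\qquad
Z\simeq a^2b\,\Pi_Z^4\begin{pmatrix}0&0\\1&b\end{pmatrix}.
\end{equation}
For $r=2$ we have $M_{\alpha\beta}=I$ and $\Pi_Y=\Pi_Z=1$, and exactly
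\begin{equation}
Y=\begin{pmatrix}1+ab+a^2b^2&ab^2\\-a^2b&1-ab\end{pmatrix},\qquad
Z=\begin{pmatrix}1-ab&-ab^2\\a^2b&1+ab+a^2b^2\end{pmatrix}.
\end{equation}
In both cases $Y$ and $Z$ have degree $4(r-2)$, and
\[
Y_{12}\simeq ab^2\Pi_Y^4,\qquad Z_{21}\simeq a^2b\,\Pi_Z^4 .
\]
The leading parts of their traces are nonzero multiples of $\Pi_Y^4$ and $\Pi_Z^4$.

It follows that $X\simeq ab^2\Pi_Y^4\Pi_G^2\,e_1e_2^T$. The commutator of $e_1e_2^T$ with $Z$ is upper triangular, with diagonal $(Z_{21},-Z_{21})$. Therefore
\begin{equation}
C_{11}\simeq a^3b^3\,\Pi_Y^4\Pi_G^2\Pi_Z^4,\qquad
\det C\simeq-\big(a^3b^3\,\Pi_Y^4\Pi_G^2\Pi_Z^4\big)^2 .
\end{equation}
So the leading part of each $F$ is a \emph{single monomial} with nonzero coefficient. The degrees are
\begin{align}
\Delta_{\rm ext}&=2g+8(r-2)=2l+6(r-2)\le8l-6,\nonumber\\
\Delta_{\rm res}&=2\Delta_{\rm ext}+8(r-2)\le24l-20.\label{eq:deg}
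\end{align}

\paragraph{Counting.}
Let $F$ be either polynomial and $\Delta$ its degree. Let $E_1,\dots,E_m$, with $m\ge1$, be distinct energies of the corresponding kind. Regard $F$ as a polynomial in $E$ and $(\omega_j)_{j\in J}$. Its leading part is a nonzero multiple of a product $\Lambda$ of $\Delta$ linear forms
\begin{equation}
-E+\sum_{j\in J}u(n-jl)\,\omega_j .
\end{equation}
Every atom in $J$ covers all the sites $n$ involved. Hence no coefficient of these forms vanishes.

We now use the argument of Alon's Combinatorial Nullstellensatz \cite{Alon}. Divide $F$ by $\prod_i(E-E_i)$ and by each $\omega_j^2-\omega_j$. The remainder has degree less than $m$ in $E$ and at most one in each $\omega_j$. It vanishes on $\{E_1,\dots,E_m\}\times\{0,1\}^J$, so it is zero. Comparing leading parts gives
\begin{equation}\label{eq:ideal}
\Lambda=0\quad\text{modulo }E^m\text{ and the }\omega_j^2 .
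\end{equation}

Suppose first that $u$ has constant sign. After changing signs of the variables, all the linear forms have positive coefficients. Then every monomial of degree $\Delta$ occurs in $\Lambda$. If $\Delta\le m-1+|J|$, one of these monomials survives in Eq.~\eqref{eq:ideal}, a contradiction. Thus $m+|J|\le\Delta$. Together with Eq.~\eqref{eq:deg} and $R\le|J|+4$, this proves Eq.~\eqref{eq:main}, including the finiteness of the two numbers.

For arbitrary signs, substitute for $E$ a sum of $m-1$ new commuting variables with zero squares. Equation~\eqref{eq:ideal} then says that $\Lambda=0$ in the algebra of $K=m-1+|J|$ commuting variables with zero squares.

Multiplication by a linear form with no zero coefficient is injective on elements of degree $j<K/2$ in this algebra. This is a classical fact \cite{Proctor} with a short proof. Rescale the variables so that all coefficients equal one, and take the monomials as an orthonormal basis. The multiplication operator $U$ then satisfies $U^*U-UU^*=K-2j>0$ in degree $j$.

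Applying this to each factor in turn shows that $\Lambda\ne0$ if $\Delta-1<K/2$. Hence $m+|J|\le2\Delta-1$, which completes the proof of Result 1.

The assumption that $u$ has no zeros inside its range cannot be dropped. In the bare lattice with even $l$, let $u$ be supported on even sites. At $E=0$ the two-site matrices $A(0)A(x)$ are lower triangular with diagonal entries $-1$, so $\gamma(0)=0$ for any range. This is the known mechanism of mosaic models \cite{NX}.

\section{Possible realizations}\label{sec:real}
All our examples repeat one positive cell profile $w$ over $R$ cells:
\begin{equation}\label{eq:box}
u(n)=w_{n\bmod l},\qquad 0\le n<Rl .
\end{equation}
Cell $j$ then carries the added potential $sw$, where $s=\omega_j+\dots+\omega_{j-R+1}\in\{0,\dots,R\}$. If the $R+1$ cell matrices preserve a common positive quadratic form, the energy is extended. We number the sites within a cell by $1,\dots,l$.

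\paragraph{Synthesis of a cell.}
The following is a lattice version of Darlington's filter synthesis \cite{Darlington}. Take distinct real numbers $y_1,\dots,y_l$ and $\kappa>0$, and put $B=\kappa\prod_i(y_i-E)$. We claim that there is a superlattice whose empty cell has the transfer matrix
\begin{equation}\label{eq:synth}
T(E)=\begin{pmatrix}p+B&-q\\ q&p-B\end{pmatrix},\qquad p^2+q^2=1+B^2,
\end{equation}
up to conjugation by a constant matrix. Here $p$ and $q$ are real polynomials. In particular, every $T(y_i)$ is a rotation.

Use the variable $\lambda=-E$. Let $\zeta_1,\dots,\zeta_l$ be the zeros of $1+B^2$ in the lower half-plane, and define
\[
p+iq=\kappa\prod_i(\lambda-\zeta_i).
\]
Then $p^2+q^2=1+B^2$. The degrees of $p$ and $q$ are $l$ and $l-1$, and both leading coefficients are positive.

Along the real axis the argument of $p+iq$ decreases strictly from $l\pi$ to $0$. Thus $q$ has $l-1$ simple real zeros, at which $p=\pm\sqrt{1+B^2}$ with alternating signs. The polynomial $p+B$ has the same signs as $p$ at these points and at $\pm\infty$. It therefore has $l$ real zeros, strictly interlaced by those of $q$.

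By Wendroff's theorem \cite{Wendroff}, two monic polynomials of degrees $l$ and $l-1$ with strictly interlacing real zeros are the last two terms of a recurrence
\begin{equation}\label{eq:rec}
D_n=(\lambda+\epsilon_n)D_{n-1}-t_{n-1}^2D_{n-2},\qquad D_0=1,\quad D_{-1}=0,
\end{equation}
with real $\epsilon_n$ and positive $t_1,\dots,t_{l-1}$. The coefficients are found by Euclid's algorithm. Apply this to the monic multiples of $p+B$ and $q$, and choose $t_l$ so that $t_1\cdots t_l=1/(2\kappa)$.

The first column of $A_l\cdots A_1$ is $(D_l,t_l^2D_{l-1})^T/(t_1\cdots t_l)$. A constant diagonal conjugation turns it into $(p+B,q)^T$. The second column is then fixed by two conditions: the determinant is one, and the upper entry has degree less than $l$. The matrix \eqref{eq:synth} satisfies both, which proves the claim.

If the set $\{y_i\}$ is symmetric about zero, the $\zeta_i$ are symmetric under $\zeta\mapsto-\bar\zeta$. Then $p+B$ has the parity of $l$, and $q$ has the opposite parity. Euclid's algorithm gives $\epsilon_n=0$ in this case.

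\paragraph{Flat interaction in a superlattice.}\mbox{}\\
\textbf{Result 2.} \emph{Let $1\le R\le l-1$, $V>0$ and $E_0\in\mathbb R$. There is a superlattice in which the interaction equal to $V$ on $Rl$ sites has the $l-R$ extended energies}
\[
E_0,\ E_0+V,\ \dots,\ E_0+(l-R-1)V .
\]

Choose $y_i=E_0+(i-R-1)V$. The cell matrices are $T(E-sV)$. At each listed energy, every $E-sV$ with $0\le s\le R$ is one of the $y_i$. All the cell matrices are then rotations, which proves the statement. Thus $\mathcal N_{\rm ext}+R\ge l$ is attained for every such $R$, and Result 1 is optimal up to its constants.

The free parameter $\kappa$ sets the contrast of this filter. Fix $E\notin E_0+V\mathbb Z$ and let $\kappa\to\infty$. The $\zeta_i$ approach the points $-y_i$ at distance $O(1/\kappa)$, so $p=B+O(1)$ and $q=O(1)$. Every cell matrix equals $\operatorname{diag}(2B,0)+O(1)$, with $B$ evaluated at $E-sV$. It preserves the cone $|v_2|\le|v_1|$ and multiplies $|v_1|$ by a factor of order $\kappa$. Hence $\gamma(E)=l^{-1}\log\kappa+O(1)$, while the listed energies remain exactly extended.

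\paragraph{Bare lattice at the band center.}\mbox{}\\
\textbf{Result 3.} \emph{For every odd $l\ge3$ there is a repulsive interaction with $R=(l-1)/2$, that is, of range $l(l-1)/2$ sites, for which $E=0$ is extended in the bare lattice.}
\medskip

Apply the synthesis to $\{y_i\}=\{-R,\dots,R\}$. It gives $\epsilon_n=0$ and periodic tunnelings $t_n$. Because $l$ is odd, the cyclic system $w_nw_{n+1}=t_n^{-2}$ has a unique positive solution. At energy $-s$, substitute $\psi_n=\sqrt{w_n}\,\phi_n$ and multiply the $n$th equation by $\sqrt{w_n}$. The result is
\begin{equation}
-\phi_{n+1}-\phi_{n-1}+s\,w_n\phi_n=0 .
\end{equation}
This is the bare lattice at $E=0$ with potential $sw$. The substitution is periodic and independent of $s$. The cell matrices for $s=0,\dots,R$ are therefore simultaneously conjugate to rotations, as required.

For $l=5$ and $R=2$, an explicit profile is
\begin{equation}
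w=\tfrac1{\sqrt2}\big(1,\,1,\,\tfrac43,\,1,\,1\big).
\end{equation}
The cell matrices for $s=0,1,2$ are the rotations with first columns $(0,1)^T$, $(2\sqrt2/3,-1/3)^T$ and $(-2\sqrt2/3,-1/3)^T$.

\paragraph{Bare lattice at prescribed energies.}\mbox{}\\
\textbf{Result 4.} \emph{Let $\delta>0$, let $l$ be large enough in terms of $\delta$, and let $V\ge1/l$. Suppose that $|E_i-sV|\le2-\delta$ for $1\le i\le m$ and $0\le s\le R$. Suppose also that the $2mR$ numbers $\pm(E_i-sV)$, $1\le s\le R$, are at mutual distances at least $70/l$. Then some repulsive interaction \eqref{eq:box} makes all of $E_1,\dots,E_m$ extended in the bare lattice.}
\medskip

With $V=70/l$ this has two consequences.
\begin{itemize}
\item Any fixed finite set in $(-2,2)$ can be made extended with $R=\lfloor cl\rfloor$. It suffices that $70c$ be less than a quarter of both the smallest positive distance among the points $\pm E_i$ and their distance to $\pm2$.
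\item For $R\le l/140$, any energies in $[-1,0]$ spaced by at least $70R/l$ can be made extended. This allows $mR$ of order $l$.
\end{itemize}

For the proof we start from a smooth profile that reflects very little, and then cancel the remaining reflection exactly. All constants depend only on $\delta$. The separation assumption implies $2mR\le l$.

Fix a smooth function $\chi$ that vanishes outside $(0,1)$, satisfies $0<\chi\le1$ inside, and equals one on $[1/3,2/3]$. Put $h=1/(l+1)$ and $w^0_n=V\chi(nh)$. We call the sites with $nh\in[1/3,2/3]$ the plateau. For a pair $(i,s)$, define $k(\xi)\in(0,\pi)$ by
\[
2\cos k(\xi)=sV\chi(\xi)-E_i .
\]
Then $\sin k$ is bounded away from zero. Write $k_0$ for the value of $k$ outside the cell and $\theta_{is}/2$ for its value on the plateau.

In the potential $sw^0$, the ratio $z_n=\psi_{n+1}/\psi_n$ satisfies $z_n+1/z_{n-1}=2\cos k(nh)$. We solve
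\[
f(\xi)+1/f(\xi-h)=2\cos k(\xi)
\]
as a formal series $f=\sum_jh^jf_j$ with $f_0=e^{ik}$. Each $f_j$ with $j\ge1$ is obtained from the earlier terms and their derivatives by dividing by $1-e^{-2ik}$. It is smooth, and it vanishes on the intervals where $k$ is constant.

Truncating after $j=6$ leaves a residual $O(h^7)$. Since $|f|=1+O(h)$, an error is multiplied by at most $1+O(h)$ at each site. So the solution $\psi^-$ that equals $e^{ik_0n}$ to the left of the cell satisfies
\[
z_n=f(nh)+O(l^{-6}),\qquad 0\le n\le l+1 .
\]
In particular, $|\psi^-_n|$ stays between positive constants. Since $\psi^-$ and its conjugate have Wronskian of modulus $2\sin k_0$, all transfer matrices within the cell are bounded.

Let $\psi^+$ be the solution that equals $e^{ik_0n}$ to the right of the cell. Its Wronskian with $\psi^-$ is $O(l^{-6})$. Hence, on the plateau,
\[
\psi_n^-\psi_n^+=c_{is}\big(e^{i\theta_{is}n}+O(l^{-5})\big),
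\]
with $|c_{is}|$ between positive constants.

Now add to $w^0$ a real correction $\eta$ supported on the plateau, with $R\|\eta\|_1\le1$. The Wronskian of the two perturbed solutions vanishes exactly when $s(w^0+\eta)$ is reflectionless at $E_i$. Up to a sign, its term linear in $\eta$ is $s\sum_n\eta_n\psi_n^-\psi_n^+$. The higher terms are $O(s^2\|\eta\|_1^2)$, because the transfer matrices are bounded. After division by $\pm s\,c_{is}$, the Wronskian is
\begin{equation}\label{eq:rho}
\rho_{is}(\eta)=\hat\eta(\theta_{is})+O\big(l^{-6}+l^{-5}\|\eta\|_1+l\|\eta\|_1^2\big),\qquad
\hat\eta(\theta)=\sum_n\eta_ne^{i\theta n}.
\end{equation}

We invert the linear part by the method of Ingham \cite{Ingham}. Modulo $2\pi$, the frequencies $\pm\theta_{is}$ are the images of the numbers $\pm(E_i-sV)$ under $y\mapsto2\arccos(y/2)$. This map does not decrease distances, and its values here stay away from $0$ and $2\pi$. For large $l$ the frequencies are thus $70/l$ apart on the circle.

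Let $\sigma$ be the convolution of two uniform probability distributions on $\lfloor l/7\rfloor$ consecutive sites, translated into the plateau. Then $|\hat\sigma(\theta)|\le(8\pi/l\theta)^2$ for $0<|\theta|\le\pi$. The matrix $\hat\sigma(\theta-\theta')$, indexed by our frequencies, has unit diagonal. Its off-diagonal absolute row sums are at most
\[
2\sum_{j\ge1}\Big(\frac{8\pi}{70j}\Big)^2<\frac12 ,
\]
so its inverse has norm at most $2$ in the maximum norm.

Given $v\in\mathbb C^{mR}$, we can therefore choose $\eta(v)_n=\sigma_n\sum_\theta c_\theta e^{-i\theta n}$ with $\hat\eta(\theta_{is})=v_{is}$ and $\hat\eta(-\theta_{is})=\bar v_{is}$. By uniqueness $c_{-\theta}=\bar c_\theta$, so $\eta(v)$ is real. It depends continuously on $v$, and $\|\eta(v)\|_1\le2l\|v\|_\infty$.

On the ball $\|v\|_\infty\le l^{-5}$, Eq.~\eqref{eq:rho} gives $v-\rho(\eta(v))=O(l^{-6})$. For large $l$, this continuous map sends the ball into itself. Brouwer's theorem provides a fixed point, at which every $\rho_{is}$ vanishes.

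The profile $w=w^0+\eta$ is positive, since $\|\eta\|_1\le2l^{-4}<V$. At each $E_i$, the cell matrices for $s=0,\dots,R$ are real, have determinant one, and share the eigenvector $(e^{ik_0},1)^T$. They preserve a common positive quadratic form, which proves Result 4.

\section{Conclusions}
Exact extended states in generalized $N$-mer chains do not require separable blocks. For repulsive interactions, the largest range that admits one is less than $8l^2$ sites. It is at least $l(l-1)$ sites in a superlattice, and at least $l(l-1)/2$ sites in the bare lattice with odd $l$. The number of resonances is $O(l)$ however large the range is.

The constructions hold for every sequence of occupations, so they do not depend on the statistics of the frozen atoms. They also apply to single-cell interactions with up to $R$ frozen atoms per site.

At the other end, every repulsive interaction covering at least $24l$ cells gives a finite localization length at all energies. This includes the $1/|n|^3$ interaction of Ref.~\cite{Major} with any sufficiently distant cutoff. The shorter cutoff used in its numerics lies below our threshold, and untruncated tails are outside the present argument.

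We have not optimized the constants. The smooth profiles of Result 4, unlike the superlattices of Result 2, come with no guarantee of strong localization between the prescribed energies. It remains open whether the bare lattice can have both $\mathcal N_{\rm ext}$ and $R$ of order $l$.

\begin{thebibliography}{99}
\bibitem{Anderson} P. W. Anderson, Phys. Rev. \textbf{109}, 1492 (1958).
\bibitem{Furstenberg} H. Furstenberg, Trans. Amer. Math. Soc. \textbf{108}, 377 (1963).
\bibitem{DWP} D. H. Dunlap, H.-L. Wu, and P. W. Phillips, Phys. Rev. Lett. \textbf{65}, 88 (1990).
\bibitem{JSS} S. Jitomirskaya, H. Schulz-Baldes, and G. Stolz, Commun. Math. Phys. \textbf{233}, 27 (2003).
\bibitem{DSS} D. Damanik, R. Sims, and G. Stolz, J. Funct. Anal. \textbf{208}, 423 (2004).
\bibitem{Giri} D. Giri, P. K. Datta, and K. Kundu, Phys. Rev. B \textbf{48}, 14113 (1993).
\bibitem{Major} J. Major, arXiv:1607.01913 (2016).
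\bibitem{Larcher} M. Larcher, C. Menotti, B. Tanatar, and P. Vignolo, arXiv:1303.5605 (2013).
\bibitem{Chulaevsky} V. Chulaevsky, arXiv:1604.08534 and arXiv:1606.05618 (2016).
\bibitem{ADZ} A. Avila, D. Damanik, and Z. Zhang, Invent. Math. \textbf{231}, 851 (2023); arXiv:2011.10146.
\bibitem{BL} P. Bougerol and J. Lacroix, \emph{Products of Random Matrices with Applications to Schr\"odinger Operators} (Birkh\"auser, Boston, 1985), Part A, Chap. II.
\bibitem{Ledrappier} F. Ledrappier, in \emph{Lyapunov Exponents}, Lecture Notes in Math. \textbf{1186} (Springer, Berlin, 1986), p. 56.
\bibitem{Alon} N. Alon, Combin. Probab. Comput. \textbf{8}, 7 (1999).
\bibitem{Proctor} R. A. Proctor, SIAM J. Algebraic Discrete Methods \textbf{3}, 275 (1982).
\bibitem{NX} F. Nakano and X. Xia, arXiv:2611.32132 (2026).
\bibitem{Darlington} S. Darlington, J. Math. and Phys. \textbf{18}, 257 (1939).
\bibitem{Wendroff} B. Wendroff, Proc. Amer. Math. Soc. \textbf{12}, 554 (1961).
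\bibitem{Ingham} A. E. Ingham, Math. Z. \textbf{41}, 367 (1936).
\end{thebibliography}
\end{document}
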